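\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ms}{\mathcal{M}^s}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ds}{\varrho}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pa}[1]{\langle #1\rangle}
\newcommand{\Hp}{{\bf (H)}}

\title{Lipschitz projections for the generalized Wasserstein distance\\ and transport equations with sinks}
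\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the measures lying between $0$ and a given measure $\mu$ form a Lipschitz retract of the space of signed measures, for the generalized Wasserstein distance $W_1^{a,b}$. The retraction is Lipschitz in $\mu$ as well, and it exists on every complete doubling metric space. In particular, the positive cone is a Lipschitz retract, and partial optimal transport has a Lipschitz selection of active masses that are optimal up to a constant factor.\\

\noindent We then consider nonlocal transport equations with an arbitrary Lipschitz sink. We obtain unique, stable and positive solutions if the sink has a positive response time, or if unmet demand is remembered. We also show that some such device is necessary: a stable rule that removes mass instantaneously and without memory exists on $\R^d$ if and only if $d=1$.
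\end{abstract}

\vspace{.8cm}

Wasserstein distances give a Cauchy--Lipschitz theory for evolutions of measures that conserve mass, see \cite{AG,AGS}. To let the mass vary, Piccoli and Rossi \cite{PR14} introduced the generalized Wasserstein distance $W_p^{a,b}$, in which mass can be either moved or deleted. They used it to solve
\begin{equation}\label{e-cauchy}
\partial_t\mu+\nabla\cdot(v[\mu]\,\mu)=h[\mu],\qquad \mu_{|t=0}=\mu_0,
\end{equation}
for $v$ and $h$ Lipschitz in $\mu$. For $p=1$ their distance is induced by the flat norm $\|\cdot\|$, see \cite{PR16,PRT}. We refer to \cite{LMS} for other distances of this kind.

In \cite{PR14} the source $h[\mu]$ is a positive measure. However, the motivating example of pedestrians crossing a door also calls for sinks, and a sink may ask for mass at a place where there is none. Two ways around this are known. One can give up positivity and work with signed measures, as in \cite{PRT}. Or one can require a special structure of the sink, typically a rate multiplied by $\mu$, as in \cite{EHM,HLM}. The same difficulty arises, with free space in place of mass, when the density is not allowed to exceed a threshold \cite{MRS}.

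What is missing is a stable way to take a prescribed measure $\nu$ out of an available measure $\mu$. The two obvious candidates are not even continuous. The pointwise minimum of $\delta_x$ and $\delta_y$ jumps at $x=y$. The part of $\mu$ that is closest to $\nu$, which is the object of partial optimal transport \cite{CM,Fi}, jumps at $x=0$ for $\nu=\delta_x$ and $\mu=\delta_{-1}+\delta_1$.

In this article we show that a Lipschitz choice exists. We construct a map $\Pi$, acting on a signed measure $\sigma$ and a positive measure $\mu$, such that
\begin{equation}\label{e-main}
\begin{gathered}
0\le\Pi(\sigma,\mu)\le\mu,\qquad\qquad \Pi(\sigma,\mu)=\sigma\ \text{ if }\ 0\le\sigma\le\mu,\\
\|\Pi(\sigma,\mu)-\Pi(\sigma',\mu')\|\le C\big(\|\sigma-\sigma'\|+\|\mu-\mu'\|\big).
\end{gathered}
\end{equation}
The constant depends only on the dimension, and nothing is assumed about the regularity or the supports of the measures.

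The closest earlier result is the Lipschitz extension theorem of Johnson, Lindenstrauss and Schechtman \cite{JLS} and of Lee and Naor \cite{LN}, in the form of random projections \cite{AP,BDS}. It projects onto the measures carried by a fixed set, and it is linear. In \eqref{e-main} the set on which mass remains available depends on the data, at all scales simultaneously, and the main task is to control this dependence. Lipschitz retractions onto convex sets are studied in \cite{GO,HM}, and the stability of Wasserstein projections for $p=2$ in \cite{DFN}. To our knowledge, even the existence of a Lipschitz retraction onto the positive cone is new for $d\ge2$.

We apply \eqref{e-main} to equation \eqref{e-cauchy} with $h=h^+-h^-$. Let $\M$ be the set of positive Borel measures of finite mass. Our assumptions are those of \cite{PR14} for $p=1$, without absolute continuity or bounded supports, and they treat the sink exactly as the source.

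\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{center}\Hp\end{center}
There are constants $L,M,N,P$ such that, for all $\mu,\nu\in\M$:
\begin{itemize}
\item $v[\mu]$ is a vector field on $\R^d$ with $\Lip v[\mu]\le L$, $\|v[\mu]\|_\infty\le M$ and $\|v[\mu]-v[\nu]\|_\infty\le N\|\mu-\nu\|$;
\item $h^\pm[\mu]\in\M$ have mass at most $P$, and $\|h^\pm[\mu]-h^\pm[\nu]\|\le N\|\mu-\nu\|$.
\end{itemize}
\end{minipage}}
\medskip

Under \Hp\ alone, \eqref{e-cauchy} may have no positive solution, so the equation must be corrected when the demand cannot be met. We propose two corrections and prove that both are well posed. In the first the sink has a positive response time. In the second the unmet demand is stored, and one can also impose an upper bound on the density. It is natural to ask for a correction with neither delay nor memory, as in the Skorokhod problem \cite{DI,ABKR}. We prove that a stable one exists on the line, and that none exists in dimension two or higher.

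\begin{remark}
The map $\Pi$ is not canonical, and we do not optimize $C$. The restriction to $p=1$ and the dependence of $C$ on the dimension are both necessary, see Section \ref{s-comp}.
\end{remark}

The article has three parts. Section \ref{s-proj} contains the construction of $\Pi$, its consequences and a comparison with earlier projections. Section \ref{s-eq} deals with the two corrected equations. Section \ref{s-inst}, whose proofs are independent of the previous ones, settles the case of instantaneous removal.

\section{A Lipschitz projection for the generalized Wasserstein distance}\label{s-proj}

In this section we prove \eqref{e-main}. We first work on finite metric spaces, with constants that do not depend on the number of points, and then pass to the limit.

\subsection{Notation and main result}

A metric space $(X,\ds)$ is \textbf{$D$-doubling} if every $s$-separated subset of a ball of radius $2s$ has at most $D$ points, for all $s>0$. This property is preserved by taking subsets and by rescaling $\ds$. It holds for $\R^d$ with $D=5^d$.

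We write $\Ms$ for the finite signed Borel measures on $X$, $\M$ for the positive ones, $|\sigma|$ for the total variation norm, and $\pa{\sigma,f}=\int f\,d\sigma$. Given $a,b>0$, the flat norm is
\[
\|\sigma\|:=\sup\{\pa{\sigma,f}:\ |f|\le a,\ \Lip f\le b\}.
\]
On $\R^d$ one has $W_1^{a,b}(\mu,\nu)=\|\mu-\nu\|$, see \cite{PR16,PRT}. If $X$ is complete and separable, then $\M$ is complete and the finitely supported measures are dense in it. A real Lipschitz function extends from a subset to $X$ with the same Lipschitz constant and the same bounds. Hence the norm of a measure can be computed on any set that carries it.

\begin{theorem}\label{t-main}
Let $X$ be a complete $D$-doubling metric space and $a,b>0$. There exists $\Pi:\Ms\times\M\to\M$ satisfying \eqref{e-main}, with $C$ depending only on $D$.
\end{theorem}

Comparing $\Pi(\sigma,\mu)$ with $\Pi(\rho,\mu)=\rho$, we see that $\Pi$ is a nearest point map up to a constant:
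\begin{equation}\label{e-near}
\|\Pi(\sigma,\mu)-\sigma\|\le(C+1)\inf\{\|\rho-\sigma\|:\ 0\le\rho\le\mu\}.
\end{equation}

Replacing $\ds$ with $b\ds/a$, we may assume $a=b=1$. The core of the proof is the next statement, in which the upper constraint is already satisfied.

\begin{proposition}\label{p-finite}
Let $X$ be finite and $D$-doubling. Let $\mathcal D$ be the convex set of pairs $(\sigma,\mu)$ such that $\sigma\le\mu$ and $\mu$ gives positive mass to every point. For each $\eps>0$ there is a map $T_\eps:\mathcal D\to\M$ such that:
\begin{enumerate}
\item $T_\eps(\sigma,\mu)\le\mu$, and $T_\eps(\sigma,\lambda\mu)=T_\eps(\sigma,\mu)$ for $\lambda\ge1$;
\item if $\sigma\ge0$, then $T_\eps(\sigma,\mu)=\sigma$ for all sufficiently small $\eps$;
\item $T_\eps$ is Lipschitz, with a constant depending only on $D$.
\end{enumerate}
\end{proposition}

We first describe the idea. On each ball we compare the negative part of $\sigma$ with its positive part. As in a Calder\'on--Zygmund stopping time, the ratios define a length $r(x)$ below which the details of $\sigma$ may be forgotten. We discretize $\sigma$ on a Whitney partition adapted to $r$, and pay for the remaining negative masses with nearby positive ones. The danger is that a perturbation at one point affects the ratios at all scales, so that the Lipschitz constant grows with the number of scales. We avoid this by defining $r$ through the \emph{squares} of the ratios. The sensitivity of $r$ to a ball then contains one more factor of its ratio, and these factors form a geometric series.

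\subsection{Construction on a finite space}

In this section and the next one, $C$ denotes constants depending only on $D$. A parameter $A\ge1$ will be fixed in terms of $D$, and the constants $C$ do not depend on it until it is fixed.

\medskip
\textbf{The resolution.} Let $r_0\in(0,1]$ be smaller than all nonzero distances in $X$. For each $s=2^{-j}$ in $[r_0/1000,1]$, choose a maximal $s/2$-separated subset of $X$. A \emph{ball} is a pair $Q=(z_Q,s_Q)$, where $s_Q$ is one of these scales and $z_Q$ belongs to the corresponding subset. We set
\[
\psi_Q:=\big(1-\ds(\cdot,z_Q)/s_Q\big)_+,\qquad B_Q:=\{\psi_Q>0\}.
\]
Let $\T_Q$ be the set of functions $f$ on $X$ such that
\begin{equation}\label{e-class}
0\le f\le\psi_Q^2,\qquad |f(x)-f(y)|\le\big(\psi_Q(x)+\psi_Q(y)\big)\ds(x,y)/s_Q .
\end{equation}
It contains $0$ and $\psi_Q^2$. Define
\[
m_Q^\pm:=\max_{f\in\T_Q}\pa{\pm\sigma,f},\qquad t_Q:=\min\Big\{1,\frac{Am_Q^-+\eps}{m_Q^+}\Big\},\qquad r(x):=\max\Big\{r_0,\ \max_Q s_Q\,t_Q^2\,\psi_Q(x)^2\Big\},
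\]
with $t_Q=1$ if $m_Q^+=0$. These quantities are continuous in $\sigma$, and $t_Q>0$. The function $r$ is $2$-Lipschitz with values in $[r_0,1]$, and
\begin{equation}\label{e-decay}
t_Q\,\psi_Q(x)\le\big(r(x)/s_Q\big)^{1/2}\qquad\text{for all $Q$ and $x$}.
\end{equation}

\textbf{The Whitney partition.} Let $\W$ be the set of balls $l$ with $97\le r(z_l)/s_l\le203$. For $l\in\W$ we have $95s_l\le r\le205s_l$ on $B_l$. For $k,l\in\W$, write $k\sim l$ if $B_k\cap B_l\ne\emptyset$, and $k\approx l$ if $k\sim j\sim l$ for some $j\in\W$. Since $r$ is $2$-Lipschitz, every ball of $\W$ that comes within distance $10s_l$ of $z_l$ has radius in $[s_l/2,2s_l]$. Thus $k\approx l$ implies $s_k\le2s_l$ and $\ds(z_k,z_l)\le7s_l$, and there are at most $C$ such $k$ for each $l$.

Let $\theta:\R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[99,201]$ and to $0$ outside $(98,202)$. Set
\[
\alpha_l:=\theta\big(r(z_l)/s_l\big),\qquad Z:=\sum_{l\in\W}\alpha_l\psi_l,\qquad u_l:=\psi_l/Z,\qquad \vp_l:=\alpha_lu_l .
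\]
For each $x$ there is a ball $l$ with $100s_l\le r(x)<200s_l$ and $\ds(x,z_l)\le s_l/2$. It has $\alpha_l=1$, so $Z\ge1/2$. Hence the $\vp_l$ form a partition of unity, and $\Lip u_l\le C/s_l$. By bounded overlap, if $f_l$ vanishes outside $B_l$, $|f_l|\le s_l$ and $\Lip f_l\le1$, then
\begin{equation}\label{e-glue}
\sum_{l\in\W}|\pa{\zeta,f_l}|=\Big\langle\zeta,\sum_{l\in\W}\pm f_l\Big\rangle\le C\|\zeta\|\qquad\text{for all }\zeta\in\Ms.
\end{equation}

\textbf{Discretization.} Let $\G_l$ be the set of functions $g:X\to[0,1]$ with $\Lip g\le1/s_l$, and define
\[
p_l:=\max_{g\in\G_l}\pa{\sigma,\vp_lg},\qquad n_l:=\max_{g\in\G_l}\pa{-\sigma,\vp_lg},\qquad\Lambda_l:=p_l+n_l.
\]
The symmetry $g\mapsto1-g$ and the inequality $\sigma\le\mu$ give
\begin{equation}\label{e-pn}
p_l-n_l=\pa{\sigma,\vp_l},\qquad n_l\ge0,\qquad 0\le p_l\le\pa{\mu,\vp_l}.
\end{equation}
If the restriction of $w$ to $B_l$ is bounded by $c$ and is $c/s_l$-Lipschitz, then
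\begin{equation}\label{e-local}
|\pa{\sigma,\vp_lw}|\le c\Lambda_l,\qquad\text{and}\qquad\pa{\sigma,\vp_lw}\le c\,p_l\ \text{ if }w\ge0 .
\end{equation}

\textbf{Balancing.} Let $K:=1024$, and call a ball $i$ \emph{small} if $Ks_i\le1$. For each small $i$, fix a ball $i^+$ of radius $Ks_i$ whose center is within $Ks_i/2$ of $z_i$. With $Q=i^+$, set
\[
\omega_i(l):=\big(\psi_Q(z_l)+s_l/s_Q\big)^2\ \text{ if }B_l\cap B_Q\ne\emptyset,\qquad\omega_i(l):=0\ \text{ otherwise}.
\]
These weights do not depend on $(\sigma,\mu)$. If $i\in\W$, then $r\le4Ks_i$ on $B_Q$. Therefore
\begin{equation}\label{e-supp}
i,l\in\W,\ \ \omega_i(l)>0\quad\Longrightarrow\quad s_l\le Ks_i,\quad\ds(z_l,z_i)\le2Ks_i,\quad\omega_i(l)\le4 .
\end{equation}
We use $\pa{\cdot,\cdot}$ also for the scalar product of $\R^\W$. Sums over $i$ run over the small balls of $\W$, unless stated otherwise. The first lemma says that there is enough positive mass to pay for the $n_i$.

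\begin{lemma}\label{l-supply}
For each small $i\in\W$ we have $\pa{p,\omega_i}>0$. Moreover, for each $l\in\W$,
\begin{equation}\label{e-eta}
\sum_i\frac{n_i}{\pa{p,\omega_i}}\,\omega_i(l)^{1/2}\le\eta:=\frac{C}{A}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Q=i^+$. Since $\psi_Q(z_i)\ge1/2$, inequality \eqref{e-decay} gives $t_Q^2\le4\cdot203/K<1$. Thus $m_Q^+>0$ and $m_Q^-\le t_Qm_Q^+/A$. On $B_i$ we have $\psi_Q\ge1/4$, so $\vp_ig\in C\,\T_Q$ for $g\in\G_i$. Hence $n_i\le Cm_Q^-$.

Let $f\in\T_Q$, and let $B_l$ meet $B_Q$. On $B_l$ we have $\psi_Q\le\omega_i(l)^{1/2}$. So $0\le f\le\omega_i(l)$ there, and $f$ has Lipschitz constant at most $2\omega_i(l)^{1/2}/s_Q\le2\omega_i(l)/s_l$ on $B_l$. Summing \eqref{e-local} over $l$, we get $m_Q^+\le2\pa{p,\omega_i}$. This proves the first claim and shows that $n_i/\pa{p,\omega_i}\le Ct_Q/A$.

By \eqref{e-decay} and \eqref{e-supp}, we have $t_Q\,\omega_i(l)^{1/2}\le C(s_l/s_Q)^{1/2}$. The term vanishes unless $s_Q\ge s_l$, and each dyadic value of $s_Q$ contributes at most $C$ indices $i$. Summing the geometric series gives \eqref{e-eta}.
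\end{proof}

For $k,l\in\W$ set $\ds(k,l):=\ds(z_k,z_l)+s_k+s_l$. Let $\LL$ be the set of $\Phi\in\R^\W$ with $|\Phi_l|\le1$ and $|\Phi_k-\Phi_l|\le\ds(k,l)$, and let $\|\xi\|_\W:=\max_{\Phi\in\LL}\pa{\xi,\Phi}$. For $\xi\ge0$ with $\pa{\xi,\omega_i}>0$, let $\pi_i(\xi)$ be the probability vector with entries $\omega_i(l)\xi_l/\pa{\xi,\omega_i}$. We look for $\xi\in\R^\W$ such that
\begin{equation}\label{e-balance}
\xi=p-\sum_in_i\,\pi_i(\xi),\qquad p/2\le\xi\le p.
\end{equation}

\begin{lemma}\label{l-balance}
If $A$ is large enough in terms of $D$, then $\eta\le1/8$ and \eqref{e-balance} has a unique solution $\xi$. Moreover, if $\xi'\ge0$ and $\pi_i(\xi')$ is defined whenever $n_i>0$, then
\begin{equation}\label{e-contr}
\Big\|\sum_in_i\big(\pi_i(\xi')-\pi_i(\xi)\big)\Big\|_\W\le\frac12\|\xi'-\xi\|_\W .
\end{equation}
\end{lemma}
\begin{proof}
Put $\gamma_i:=n_i/\pa{\xi,\omega_i}$. The equation reads $\xi_l=p_l/(1+\sum_i\gamma_i\omega_i(l))$. On the box $p/2\le\xi\le p$ we have $\sum_i\gamma_i\omega_i(l)^{1/2}\le2\eta$, and so $\sum_i\gamma_i\omega_i(l)\le4\eta\le1$. Brouwer's theorem gives a solution.

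Let $\Phi\in\LL$ and $c_i:=\pa{\pi_i(\xi'),\Phi}$. Since $\pa{\xi',\omega_i(\Phi-c_i)}=0$, we have
\[
\sum_in_i\pa{\pi_i(\xi')-\pi_i(\xi),\Phi}=\pa{\xi'-\xi,\Psi},\qquad\Psi:=\sum_i\gamma_i\,\omega_i\,(\Phi-c_i).
\]
Clearly $|\Psi|\le C\eta$. By \eqref{e-supp}, $|\Phi-c_i|\le Cs_i$ on the support of $\omega_i$. The definition of $\omega_i$ gives $|\omega_i(l)^{1/2}-\omega_i(k)^{1/2}|\le\ds(k,l)/(Ks_i)$. If for instance $\omega_i(l)\ge\omega_i(k)$, it follows that
\[
|\omega_i(l)(\Phi_l-c_i)-\omega_i(k)(\Phi_k-c_i)|\le Cs_i\big(\omega_i(l)-\omega_i(k)\big)+\omega_i(k)\ds(k,l)\le C\omega_i(l)^{1/2}\ds(k,l).
\]
Summing over $i$, we find $\Psi\in C\eta\,\LL$. For $A$ large this is \eqref{e-contr}, which implies uniqueness.
\end{proof}

From now on $A$ is fixed as in Lemma \ref{l-balance}. We define
\[
T_\eps(\sigma,\mu):=\sum_{l\in\W}\xi_l\,\nu_l,\qquad\nu_l:=\frac{u_l\,\mu}{\pa{\mu,u_l}}.
\]
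By \eqref{e-pn}, $0\le\xi_l\le\alpha_l\pa{\mu,u_l}$, hence $0\le T_\eps\le\sum_l\vp_l\mu=\mu$. The measure $\mu$ enters only through the $\nu_l$, which do not change when $\mu$ is multiplied by a constant. This proves statement 1 of Proposition \ref{p-finite}.

Suppose that $\sigma\ge0$. Then $m_Q^-=n_l=0$ and $\xi_l=\pa{\sigma,\vp_l}$. If $\sigma$ charges $y$, then $t_Q\to0$ as $\eps\to0$ for each $Q$ with $y\in B_Q$. So $r(y)=r_0$ for small $\eps$. Each $l\in\W$ with $y\in B_l$ then has $B_l=\{y\}$ and $\nu_l=\delta_y$. This proves statement 2.

\subsection{Lipschitz estimates}

In this section we prove statement 3. We first show that the discretized masses inside a ball are controlled by the quantities $m_Q^\pm$, although the latter ignore oscillations at small scales.

\begin{lemma}\label{l-mass}
Let $Q$ be any ball and $J:=\{k\in\W:\ 10s_k\le s_Q\psi_Q(z_k)\}$. Then
\[
\sum_{k\in J}\Lambda_k\,\psi_Q(z_k)^2\le C\,(m_Q^++m_Q^-).
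\]
\end{lemma}
\begin{proof}
Write $\psi:=\psi_Q$, $m:=m_Q^++m_Q^-$ and $G_k:=\psi(z_k)^2$. Let $J_0\subset J$ be the set of $k\in\W$ with $100Ks_k\le s_Q\psi(z_k)$. Call $f$ \emph{admissible} if its positive and negative parts belong to $C\,\T_Q$. In this case $|\pa{\sigma,f}|\le Cm$. For $k\in J$, the function $\psi$ is comparable to $\psi(z_k)$ on $B_k$. By bounded overlap, $\sum_{k\in J}f_k$ is therefore admissible as soon as
\begin{equation}\label{e-adm}
f_k=0\text{ outside }B_k,\qquad|f_k|\le CG_k,\qquad\Lip f_k\le C\psi(z_k)/s_Q .
\end{equation}

\textbf{The balls of $J\setminus J_0$.} Here $s_k$ is comparable to $s_Q\psi(z_k)$. So $f_k=G_k\vp_kg_k$ satisfies \eqref{e-adm} for all $g_k\in\G_k$. Optimizing over the $g_k$, we get
\begin{equation}\label{e-m1}
\sum_{k\in J\setminus J_0}\Lambda_kG_k\le Cm.
\end{equation}

\textbf{The net mass of $J_0$.} Let $\chi:=\sum_{k\in J_0}\vp_k$, and write
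\[
\sum_{k\in J_0}G_k\vp_k=\sum_{k\in J_0}(G_k-\psi^2)\vp_k+\psi^2\chi .
\]
On $B_k$ we have $|G_k-\psi^2|\le C\psi(z_k)s_k/s_Q$, so the terms $(G_k-\psi^2)\vp_k$ satisfy \eqref{e-adm}. If $k\in\W\setminus J_0$, then $\psi\le Cs_k/s_Q$ on $B_k$. Since $1-\chi$ is the sum of the corresponding $\vp_k$, we get
\[
\min\{\psi(x),\psi(y)\}\,|\chi(x)-\chi(y)|\le C\ds(x,y)/s_Q .
\]
Thus $\psi^2\chi$ is admissible too, and \eqref{e-pn} gives
\begin{equation}\label{e-m2}
\sum_{k\in J_0}(p_k-n_k)G_k\le Cm.
\end{equation}

\textbf{The negative mass of $J_0$.} Each $i\in J_0$ is small. If $\omega_i(l)>0$, then \eqref{e-supp} shows that $l\in J$ and $G_i\le2G_l$. By Lemma \ref{l-supply},
\begin{equation}\label{e-m3}
\sum_{i\in J_0}n_iG_i=\sum_{i\in J_0}\frac{n_i}{\pa{p,\omega_i}}\sum_{l\in J}\omega_i(l)\,p_l\,G_i\le4\eta\sum_{l\in J}p_lG_l\le\frac12\sum_{l\in J}p_lG_l .
\end{equation}
Adding \eqref{e-m1}, \eqref{e-m2} and \eqref{e-m3}, we obtain $\sum_Jp_kG_k\le Cm$. Then \eqref{e-m1} and \eqref{e-m3} give the same bound for $\sum_Jn_kG_k$.
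\end{proof}

We now fix $(\sigma,\mu)\in\mathcal D$ and take $(\sigma',\mu')\in\mathcal D$ close to it. How close may depend on all the data. Primes denote the objects built from $(\sigma',\mu')$. The following estimate is the central one.

\begin{lemma}\label{l-res}
If $\sigma'$ is sufficiently close to $\sigma$, then
\[
E:=\sum_{l\in\W}|r'(z_l)-r(z_l)|\sum_{k\approx l}\Lambda_k\le C\|\sigma'-\sigma\|.
\]
\end{lemma}
\begin{proof}
The function $r$ is a maximum of finitely many terms that are continuous in $\sigma$. So a term that attains $r'(z_l)$ for $\sigma'$ also attains $r(z_l)$ for $\sigma$. Hence, for each $l$ with $r'(z_l)\ne r(z_l)$, we can choose a ball $Q=Q(l)$ such that
\[
r(z_l)=s_Qt_Q^2\psi_Q(z_l)^2,\qquad|r'(z_l)-r(z_l)|\le s_Q\psi_Q(z_l)^2\,\big|(t_Q')^2-t_Q^2\big|.
\]
Let $\mathcal Q$ be the set of the chosen balls, and let $Q\in\mathcal Q$. Since $t'_Q\ne t_Q$, we must have $Am_Q^-+\eps\le m_Q^+$; otherwise both ratios would equal $1$. Put $\Delta_Q:=\max_{f\in\T_Q}|\pa{\sigma'-\sigma,f}|$. The numbers $m_Q^\pm$ change by at most $\Delta_Q$. By continuity, $t'_Q\le2t_Q$ and $(m_Q^+)'\ge m_Q^+/2$. Therefore
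\[
\big|(t_Q')^2-t_Q^2\big|\le C\,t_Q\,\Delta_Q/m_Q^+ .
\]
If $Q(l)=Q$, then $97s_l\le r(z_l)\le s_Q\psi_Q(z_l)$. So each $k\approx l$ belongs to the set $J$ of Lemma \ref{l-mass}, and $\psi_Q(z_l)^2\le2\psi_Q(z_k)^2$. Since $m_Q^-\le m_Q^+$, that lemma gives
\[
\sum_{l:\,Q(l)=Q}\psi_Q(z_l)^2\sum_{k\approx l}\Lambda_k\le Cm_Q^+ .
\]
Consequently, for suitable signs and suitable $f_Q\in\T_Q$,
\[
E\le C\sum_{Q\in\mathcal Q}s_Qt_Q\Delta_Q=C\pa{\sigma'-\sigma,F},\qquad F:=\sum_{Q\in\mathcal Q}\pm s_Qt_Qf_Q .
\]
Each $Q\in\mathcal Q$ contains a point $z_l$ with $r(z_l)\le s_Q$, hence $r\le5s_Q$ on $B_Q$. A point lies in at most $C$ balls of each radius. So \eqref{e-decay} yields
\[
\sum_{Q\in\mathcal Q}t_Q\psi_Q(x)\le C\sum_{\text{dyadic }s\ge r(x)/5}\big(r(x)/s\big)^{1/2}\le C\qquad\text{for all }x.
\]
By \eqref{e-class}, this gives $|F|\le C$ and $\Lip F\le C$, and the lemma follows.
\end{proof}

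\begin{proof}[Proof of statement 3 of Proposition \ref{p-finite}]
We may assume $|r'-r|\le r_0/1000$. Then the set $I:=\{l:\alpha_l+\alpha'_l>0\}$ is contained in $\W\cap\W'$. The vectors $p,n,\xi,p',n',\xi'$ vanish outside $I$, and we regard them all as elements of $\R^\W$. For $l\in\W$, the functions $u'_l=\psi_l/Z'$ and $\vp'_l$ obey the same bounds as $u_l$ and $\vp_l$.

Set $\beta_l:=\sum_{k\sim l}|\alpha'_k-\alpha_k|$. On $B_l$, the function $Z'-Z$ is bounded by $\beta_l$ and is $C\beta_l/s_l$-Lipschitz. Hence
\begin{equation}\label{e-dphi}
|u'_l-u_l|\le C\beta_lu_l,\qquad|\vp'_l-\vp_l|\le C\beta_l,\qquad\Lip(\vp'_l-\vp_l)\le C\beta_l/s_l .
\end{equation}
Since $s_k|\alpha'_k-\alpha_k|\le|r'(z_k)-r(z_k)|$, Lemma \ref{l-res} gives
\begin{equation}\label{e-beta}
\sum_{l\in\W}s_l\beta_l\sum_{k\sim l}\Lambda_k\le CE\le C\|\sigma'-\sigma\|.
\end{equation}

We first estimate \textbf{the negative masses}. For $g\in\G_l$, write $(\vp'_l-\vp_l)g=\sum_{k\sim l}\vp_k(\vp'_l-\vp_l)g$. By \eqref{e-local} and \eqref{e-dphi},
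\[
|n'_l-n_l|\le\max_{g\in\G_l}|\pa{\sigma'-\sigma,\vp'_lg}|+C\beta_l\sum_{k\sim l}\Lambda_k .
\]
Multiplying by $s_l$ and using \eqref{e-glue} and \eqref{e-beta}, we get
\begin{equation}\label{e-dn}
\sum_{l\in\W}s_l\,|n'_l-n_l|\le C\|\sigma'-\sigma\|.
\end{equation}

We next estimate \textbf{the net masses} $q:=p-n$. Let $\Phi\in\LL$ and $f:=\sum_l\Phi_l\vp'_l$. Then $|f|\le1$, and we claim that $\Lip f\le C$. Let $x\in B_k$. If $\ds(x,y)\le s_k$, write $f(x)-f(y)=\sum_l(\vp'_l(x)-\vp'_l(y))(\Phi_l-\Phi_k)$. The nonzero terms have $s_l\ge s_k/2$ and $|\Phi_l-\Phi_k|\le Cs_k$, which gives the bound. If $\ds(x,y)>s_k$, all balls of $\W$ containing $x$ or $y$ have radius at most $C\ds(x,y)$, so their values $\Phi_l$ differ by at most $C\ds(x,y)$. This proves the claim. Since $\sum_l(\vp'_l-\vp_l)=0$, we have
\[
\pa{q'-q,\Phi}=\pa{\sigma'-\sigma,f}+\sum_k\sum_{l\sim k}(\Phi_l-\Phi_k)\pa{\sigma,\vp_k(\vp'_l-\vp_l)}.
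\]
By \eqref{e-local}, \eqref{e-dphi} and \eqref{e-beta}, it follows that
\begin{equation}\label{e-dq}
\|q'-q\|_\W\le C\|\sigma'-\sigma\|.
\end{equation}

We now estimate \textbf{the balanced masses}. Let $e_i$ be the basis vectors of $\R^\W$. Subtracting the two equations \eqref{e-balance}, we find
\[
\xi'-\xi=(q'-q)+\sum_{i\in I}(n'_i-n_i)\,\hat e_i-\sum_{i\in I\text{ small}}n_i\big(\pi_i(\xi')-\pi_i(\xi)\big),
\]
where $\hat e_i:=e_i-\pi_i(\xi')$ if $i$ is small and $\hat e_i:=e_i$ otherwise. In both cases $\|\hat e_i\|_\W\le Cs_i$, by \eqref{e-supp} in the first and because $Ks_i>1$ in the second. Then \eqref{e-contr}, \eqref{e-dn} and \eqref{e-dq} give $\|\xi'-\xi\|_\W\le C\|\sigma'-\sigma\|$.

Finally we estimate \textbf{the output}. Let $|f|\le1$, $\Lip f\le1$ and $c_l:=\pa{\nu'_l,f}$. The vector $c$ belongs to $\LL$, and $|f-c_l|\le2s_l$ on $B_l$. Since $\pa{\mu',u'_l(f-c_l)}=0$, we have
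\[
\pa{T_\eps(\sigma',\mu')-T_\eps(\sigma,\mu),f}=\pa{\xi'-\xi,c}+\sum_l\frac{\xi_l}{\pa{\mu,u_l}}\Big(\pa{\mu'-\mu,u'_l(f-c_l)}+\pa{\mu,(u'_l-u_l)(f-c_l)}\Big).
\]
The fractions lie in $[0,1]$. By \eqref{e-glue}, the terms containing $\mu'-\mu$ add up to at most $C\|\mu'-\mu\|$. By \eqref{e-dphi}, the last terms add up to at most $C\sum_ls_l\beta_lp_l$, which is controlled by \eqref{e-beta}. Thus
\[
\|T_\eps(\sigma',\mu')-T_\eps(\sigma,\mu)\|\le C\big(\|\sigma'-\sigma\|+\|\mu'-\mu\|\big)
\]
for all $(\sigma',\mu')$ in a neighborhood of $(\sigma,\mu)$. This holds at every point of the convex set $\mathcal D$ with the same $C$. Applying it along segments, we obtain the global bound.
\end{proof}

\subsection{Proof of the main result and consequences}

In this section, all limits of families of maps are taken pointwise along a fixed free ultrafilter.

\begin{proof}[Proof of Theorem \ref{t-main}]
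Let $X$ be finite. The maps $T_\eps$ take values in the compact sets $\{0\le\rho\le\mu\}$, so they have a limit $T$ as $\eps\to0$. It is Lipschitz, and it extends to all pairs with $\mu\ge0$ and $\sigma\le\mu$. We have $0\le T(\sigma,\mu)\le\mu$, and $T(\sigma,\mu)=\sigma$ if $\sigma\ge0$.

Let $\mathbf 1$ be the counting measure. By statement 1 of Proposition \ref{p-finite}, $R(\sigma):=T(\sigma,\lambda\mathbf 1)$ does not depend on $\lambda$ for $\lambda$ large. So $R$ is a Lipschitz retraction of $\Ms$ onto $\M$. The map
\[
\Pi(\sigma,\mu):=\mu-T\big(\mu-R(\sigma),\mu\big)
\]
satisfies \eqref{e-main}.

In general $X$ is separable. Take increasing finite sets $X_n$ with dense union, and the corresponding maps $\Pi_n$. If $\sigma,\mu$ are carried by some $X_n$, let $\Pi(\sigma,\mu):=\lim_n\Pi_n(\sigma,\mu)$. Properties \eqref{e-main} hold for these pairs, which are dense. Since $\M$ is complete, $\Pi$ extends by continuity. To see that the identity in \eqref{e-main} persists, approximate $\sigma$ and $\mu-\sigma$ separately by positive measures.
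\end{proof}

\begin{corollary}\label{c-retr}
Let $\A$ be either $\M$ or $\{\mu\in\M:\mu\le\kappa\}$, where $\kappa$ is a positive Radon measure, such as the Lebesgue measure on $\R^d$. There is a $C$-Lipschitz retraction $R_\A:\Ms\to\A$.
\end{corollary}
\begin{proof}
Choose increasing measures $\kappa_n\in\A$ such that $\bigcup_n\{0\le\rho\le\kappa_n\}$ is dense in $\A$. In the first case take $n\sum_{j\le n}\delta_{x_j}$ with $(x_j)$ dense in $X$, and in the second take restrictions of $\kappa$ to balls. Since $\Pi(0,\kappa_n)=0$, the masses of $\Pi(\sigma,\kappa_n)$ are bounded. Let $R_\A(\sigma)\in\A$ be their weak-$*$ limit. Closed balls of $X$ are compact, so the flat norm can be computed with compactly supported functions and is weak-$*$ lower semicontinuous. Hence $R_\A$ is $C$-Lipschitz. It is the identity on a dense subset of $\A$, and thus on $\A$.
\end{proof}

The next consequence concerns partial transport for the standard Wasserstein distance $W_1$.

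\begin{corollary}\label{c-partial}
To all $\mu,\nu\in\M$ with finite first moments and $|\nu|\le|\mu|$ one can associate a measure $\tilde\mu$ with $0\le\tilde\mu\le\mu$ and $|\tilde\mu|=|\nu|$, in such a way that
\[
W_1(\tilde\mu,\nu)\le(C+1)\min_{0\le\rho\le\mu,\ |\rho|=|\nu|}W_1(\rho,\nu),\qquad W_1(\tilde\mu,\tilde\mu')\le C\big(W_1(\mu,\mu')+W_1(\nu,\nu')\big),
\]
the second inequality holding whenever $|\mu|=|\mu'|$ and $|\nu|=|\nu'|$.
\end{corollary}
\begin{proof}
Let $b=1$, and denote by $\|\cdot\|_a$ and $\Pi_a$ the norm and the projection with parameter $a$. For measures of equal mass, $\|\mu-\mu'\|_a$ increases to $W_1(\mu,\mu')$ as $a\to\infty$. The set $\{0\le\rho\le\mu\}$ is compact for each of these norms, so $\tilde\mu:=\lim_{a\to\infty}\Pi_a(\nu,\mu)$ exists. By \eqref{e-near}, $\|\Pi_a(\nu,\mu)-\nu\|_a$ is at most $C+1$ times the minimum in the statement. Testing with the constant $a$ gives $|\tilde\mu|=|\nu|$. Both inequalities pass to the limit with a fixed norm $\|\cdot\|_{a_0}$ on the left, and we then let $a_0\to\infty$.
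\end{proof}

\subsection{Comparison with other projections and other exponents}\label{s-comp}

Take a finite set $S\subset X$, $\mu=\sum_{y\in S}\delta_y$ and $\nu=\delta_x$ in Corollary \ref{c-partial}. We obtain a Lipschitz map from $X$ to the probability measures on $S$ that sends each $y\in S$ to $\delta_y$. This is a random projection in the sense of \cite{AP,BDS}. Integrating against it extends Lipschitz maps from $S$ to $X$, with values in any Banach space. Thus Theorem \ref{t-main} contains the qualitative form of the extension theorem of \cite{JLS,LN} for subsets of doubling spaces. The extension constants of $\R^d$ are unbounded in $d$, see \cite{MN}, so $C$ cannot be independent of the dimension.

For $p>1$, and with the normalization of \cite{PR14}, even the exact subtraction $(\mu,\nu)\mapsto\mu-\nu$ on the set $\{\nu\le\mu\}$ is not Lipschitz for $W_p^{a,b}$. Let $\mu$ be the uniform probability on a segment of length $\ell$. Obtain $\nu$ and $\nu'$ by deleting a piece of mass $m$ at one end or at the other. They are translates of each other, so $W_p^{a,b}(\nu,\nu')\le bm\ell$. Transporting a mass $m'\le m\le1/4$ between the two pieces costs at least $b(m')^{1/p}\ell/2$. For small $m$ this exceeds the cost $2am'$ of deleting it. Hence $W_p^{a,b}(\mu-\nu,\mu-\nu')=2am$, and the ratio of the two distances is unbounded as $\ell\to0$.

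\section{Existence and uniqueness of solutions with sinks}\label{s-eq}

In this section $X=\R^d$ and \Hp\ holds. A solution is a distributional solution that is continuous in time for the flat norm and has locally bounded total variation.

In the first model we fix a \textbf{response time} $\tau>0$. The sink asks for the mass $\tau h^-[\mu]$ that it needs during one response time, and is served from the mass that is present:
\begin{equation}\label{e-delay}
\partial_t\mu+\nabla\cdot(v[\mu]\,\mu)=h^+[\mu]-\frac1\tau\,\Pi\big(\tau h^-[\mu],\mu\big),\qquad\mu_t\in\M.
\end{equation}
This is exactly \eqref{e-cauchy} whenever $\tau h^-[\mu]\le\mu$. In general, by \eqref{e-near}, the sink in \eqref{e-delay} is as close to $h^-[\mu]$ as any sink bounded by $\mu/\tau$, up to the factor $C+1$.

In the second model we fix a set $\A$ as in Corollary \ref{c-retr}, for instance the densities between $0$ and $1$. A signed measure $\sigma$ keeps the full account of what has been supplied and demanded, and the population is its projection:
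\begin{equation}\label{e-memory}
\partial_t\sigma+\nabla\cdot(v[\mu]\,\sigma)=h^+[\mu]-h^-[\mu],\qquad\mu_t=R_\A(\sigma_t),\qquad\sigma_0=\mu_0\in\A .
\end{equation}
The difference $\sigma-\mu$ is the \textbf{backlog}. Its norm is at most $C+1$ times the distance from $\sigma$ to $\A$. Here $v$ and $h^\pm$ need to be defined only on $\A$.

\begin{theorem}\label{t-wp}
Let \Hp\ hold. For each $\mu_0\in\M$, equation \eqref{e-delay} has a unique global solution. For each $\mu_0\in\A$, system \eqref{e-memory} has a unique global solution. In both cases, two solutions with initial masses at most $m$ satisfy
\[
\|\mu_t-\mu'_t\|\le C'\|\mu_0-\mu'_0\|\qquad\text{for }0\le t\le T,
\]
where $C'$ depends only on $T,m,d,a,b$, the constants in \Hp, and $\tau$ in the first case. If \eqref{e-cauchy} has a solution with values in $\A$ on $[0,T]$, then it coincides there with both $\sigma$ and $\mu$ in \eqref{e-memory}.
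\end{theorem}
\begin{proof}
Both problems have the form
\[
\partial_t\sigma+\nabla\cdot(V[\sigma]\sigma)=H[\sigma]-\lambda\sigma,\qquad\sigma_t\in\mathcal S .
\]
For \eqref{e-delay}, take $\mathcal S=\M$, $\lambda=1/\tau$, $V=v$ and $H[\mu]=h^+[\mu]+\lambda(\mu-\Pi(\tau h^-[\mu],\mu))$, which is a positive measure. For \eqref{e-memory}, take $\mathcal S=\Ms$, $\lambda=0$, $V=v\circ R_\A$ and $H=(h^+-h^-)\circ R_\A$. By Theorem \ref{t-main} and Corollary \ref{c-retr}, $V$ and $H$ are Lipschitz on $\mathcal S$. Moreover $|H[\sigma]|\le2P+\lambda|\sigma|$.

Given a curve $\sigma$, let $\Phi_{s,t}$ be the flow of $V[\sigma_t]$, and set
\[
(\Gamma\sigma)_t:=e^{-\lambda t}\,\Phi_{0,t}\#\mu_0+\int_0^te^{-\lambda(t-s)}\,\Phi_{s,t}\#H[\sigma_s]\,ds .
\]
This is the only solution of the linear equation with field $V[\sigma_t]$ and source $H[\sigma_t]$. Indeed, test the difference of two solutions, multiplied by $e^{\lambda t}$, against a smooth function transported backward by a mollification of the field. The error is bounded by a constant times the uniform distance between the two fields, and so it tends to zero. Hence solutions are the fixed points of $\Gamma$. By Gronwall's lemma they satisfy $|\sigma_t|\le|\mu_0|+2Pt$.

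The continuous curves $[0,T]\to\mathcal S$ obeying this bound form a complete metric space, by weak-$*$ compactness and lower semicontinuity. The map $\Gamma$ sends this space into itself. For the flows of two $L$-Lipschitz fields $w,w'$, composing test functions with the flows gives
\[
\|\Phi_{s,t}\#\zeta-\Phi'_{s,t}\#\zeta'\|\le e^{L(t-s)}\Big(\|\zeta-\zeta'\|+b\,|\zeta'|\int_s^t\|w_u-w'_u\|_\infty\,du\Big).
\]
So the maps $\Gamma,\Gamma'$ associated with $\mu_0,\mu_0'$ satisfy
\[
\|(\Gamma\sigma)_t-(\Gamma'\sigma')_t\|\le e^{Lt}\|\mu_0-\mu'_0\|+C'\int_0^t\|\sigma_s-\sigma'_s\|\,ds .
\]
For $\mu_0=\mu_0'$, this shows that a power of $\Gamma$ is a contraction, which gives existence and uniqueness. In general, Gronwall's lemma gives the estimate for $\sigma$, and hence for $\mu$. The last statement follows from uniqueness, because $R_\A$ is the identity on $\A$.
\end{proof}

\section{Instantaneous removal of mass}\label{s-inst}

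In this section we ask whether the response time and the backlog can both be dropped. It is enough to look at $v=0$, with a source and a sink that do not depend on $\mu$. A correction without delay or memory is then described by a rule that gives the new state from the old state and the demand.

\begin{definition}
A \textbf{removal rule} is a map $(\mu,\nu)\mapsto\mu\ominus\nu$ from $\M\times\M$ to $\M$ such that $\mu\ominus\nu\le\mu$, and $\mu\ominus\nu=\mu-\nu$ whenever $\nu\le\mu$. It is \textbf{stable} if there is a constant $C$ such that any two sequences
\[
\mu_k=(\mu_{k-1}+\eta_k)\ominus\nu_k,\qquad\mu'_k=(\mu'_{k-1}+\eta_k)\ominus\nu_k,\qquad k=1,\dots,n,
\]
with $\mu_0,\mu'_0,\eta_k,\nu_k\in\M$ of total mass at most $1$, satisfy $\|\mu_n-\mu'_n\|\le C\|\mu_0-\mu_0'\|$.
\end{definition}

This is the sample-and-hold scheme of \cite{PR14} with a sink added, and stability means that its Lipschitz constant does not blow up with the number of steps. Theorem \ref{t-main} gives a rule $\mu-\Pi(\nu,\mu)$ for which each single step is Lipschitz.

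\begin{theorem}\label{t-nogo}
A stable removal rule on $\R^d$ exists if and only if $d=1$.
\end{theorem}

\subsection{The real line}

Here we use the classical projection onto monotone functions, see e.g.\ \cite{NS}.

\begin{proof}[Proof of Theorem \ref{t-nogo} for $d=1$]
Let $\sigma$ be carried by $x_1<\dots<x_n$ and have distribution function $F$. If $\sigma(\R)\le0$, set $B\sigma:=0$. Otherwise, let $B\sigma$ be the positive measure on these points, of mass $\sigma(\R)$, whose distribution function $G$ minimizes $\int(G-F)^2$. The map $B$ is continuous.

Write $F_k,G_k$ for the values at $x_k$, with $F_0=G_0=0$. If $B\sigma$ charges $x_k$, we are free to raise $G_{k-1}$ (for $k>1$) and to lower $G_k$ (for $k<n$). By optimality, $G_{k-1}\ge F_{k-1}$ and $G_k\le F_k$. Thus $B\sigma\le\sigma^+$. In particular, adding points to the list does not change $B\sigma$.

Let $S$ be the support of $B\sigma\neq0$. Between consecutive points of $S$, the value of $G$ is the mean of $F$. So $\pa{B\sigma,f}=\pa{\sigma,E_Sf}$, where $E_Sf$ is the piecewise affine interpolation of $f_{|S}$, constant on the two unbounded intervals. The operator $E_S$ increases neither the supremum norm nor the Lipschitz constant. Hence $B$ is a continuous selection among finitely many linear contractions, and is $1$-Lipschitz. The rule $\mu\ominus\nu:=B(\mu-\nu)$ extends by density to $\M\times\M$ and is stable with $C=1$.
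\end{proof}

\subsection{Higher dimensions}

Assume that a stable rule exists, and that its constant $C$ is a positive integer. We first linearize the rule by averaging its derivatives, an idea that goes back to Lindenstrauss \cite{Li}. That products of the linearized reflections must stay bounded is familiar from the Skorokhod problem \cite{DI}. For $\zeta$ with $\zeta(\R^d)=0$, let $\|\zeta\|_{KR}:=\sup\{\pa{\zeta,f}:\Lip f\le1\}$.

\begin{lemma}\label{l-lin}
Let $X\subset\R^d$ be finite. For each $Y\subset X$ with at least two points and each $j\in Y$, there is a linear map $A_{Y,j}$ on the signed measures on $X$ with the following properties. It preserves the total mass, it fixes $\delta_y$ for $y\in Y\setminus\{j\}$, and it sends $\delta_j$ to a probability measure on $Y\setminus\{j\}$. Every product of these maps has norm at most $C$ for $\|\cdot\|_{KR}$.
\end{lemma}
\begin{proof}
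Identify measures on $X$ with vectors. For $\mu,\nu$ on $X$ of small mass, $\mu\mapsto\mu\ominus\nu$ is a Lipschitz map with values in the measures on $X$. Let $J_1,\dots,J_n$ be its Jacobians at points of differentiability $\mu^1,\dots,\mu^n$ with positive coordinates, for demands $\nu^1,\dots,\nu^n$. Between step $k$ and step $k+1$, insert a step that adds $\mu^{k+1}$ and removes $\mu^k\ominus\nu^k$. Near $\mu^k\ominus\nu^k$ the inserted step is a translation, and it leads to $\mu^{k+1}$. So, if the masses are small enough in terms of $n$, stability and the chain rule show that $J_n\cdots J_1$ has norm at most $C$ for the flat norm.

Call a matrix \emph{good} if it is a limit of averages of such Jacobians, with masses tending to zero. All finite products of good matrices have norm at most $C$. Convex combinations of good matrices are good, and the identity is good (take $\nu=0$).

Take $\nu=\eps\delta_j$, and average the Jacobian over the box
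\[
\eps-\eps^2<\mu(j)<\eps,\qquad\eps<\mu(y)<2\eps\ \ (y\in Y\setminus\{j\}),\qquad\eps^3<\mu(x)<2\eps^3\ \ (x\in X\setminus Y).
\]
The function $G(\mu):=\mu\ominus\nu-\mu+\nu$ vanishes on the face $\mu(j)=\eps$, so $G=O(\eps^2)$ on the box. Its averaged derivatives in the directions $y\in Y\setminus\{j\}$ are therefore $O(\eps)$. Its averaged derivative in the direction $j$ is $-\eps^{-2}$ times its mean on the face $\mu(j)=\eps-\eps^2$. Since $0\le\mu\ominus\nu\le\mu$, on that face we have $G(j)\ge\eps^2$, $G\le0$ at the other points, and $|G|\le2\eps^3$ outside $Y$.

Letting $\eps\to0$ along a subsequence, we get a good matrix that fixes $\delta_y$ for $y\in Y\setminus\{j\}$ and sends $\delta_j$ to $(1-c)\delta_j+q$. Here $c\ge1$, and $q\ge0$ is carried by $Y\setminus\{j\}$. Its convex combination with the identity, with weights $1/c$ and $1-1/c$, sends $\delta_j$ to $q/c$.

Finally, apply this construction to $\lambda X$ and let $\lambda\to0$. Fix $x_0\in X$. For small $\lambda$, the flat norm of a vector $\zeta$ placed on $\lambda X$ is at least $a|\zeta(X)|$ and at least $b\lambda\sup\{\pa{\zeta,f}:\Lip f\le1,\ f(x_0)=0\}$. It equals $b\lambda\|\zeta\|_{KR}$ if $\zeta(X)=0$. Apply the bound on the matrices to $\delta_x-\delta_y$, where $\delta_y$ is fixed. This shows that they stay bounded and preserve mass up to $O(\lambda)$. Their limits along a common subsequence have the required properties.
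\end{proof}

\begin{proof}[Proof of Theorem \ref{t-nogo} for $d\ge2$]
Let $n$ be a large multiple of $4C$, and let $Y:=\{0,\dots,n\}^2$, placed in a plane of $\R^d$. Obtain $X$ from $Y$ by dividing each edge of the grid into $2C$ equal parts. Below, $c_0,c_1,\dots$ are positive constants depending only on $C$.

We first \textbf{construct a random walk} on $Y$. Let $j,k\in Y$ be neighbors, and let $j=x_0,x_1,\dots,x_{2C}=k$ be the points of $X$ on their edge. Put $Y_m:=(Y\setminus\{j\})\cup\{x_m,x_{m+1}\}$. The map $A_{Y_m,x_m}$ fixes $\delta_{x_{m+1}}$. So it sends $\delta_{x_m}$ to a probability measure at $W_1$-distance at most $C/(2C)=1/2$ from $\delta_{x_{m+1}}$. The points of $Y\setminus\{j,k\}$ are at distance at least $1$ from $x_{m+1}$. Hence at least half of the mass goes to $\{x_{m+1},k\}$.

Compose these maps for $m=0,\dots,2C-1$, and average over the neighbors $k$ of $j$. The resulting map $A_j$ fixes $\delta_y$ for $y\in Y\setminus\{j\}$. It sends $\delta_j$ to a probability measure $q_j$ on $Y\setminus\{j\}$, and
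\begin{equation}\label{e-walk}
q_j(k)\ge c_0:=2^{-2C}/4\ \text{ for each neighbor $k$ of $j$},\qquad\sum_yq_j(y)|y-j|\le C+1 .
\end{equation}
The second bound follows from $W_1(q_j,\delta_k)\le C$. The $q_j$ are the transition probabilities of an irreducible Markov chain on $Y$.

For a nonempty set $S\subsetneq Y$, the average of the $A_j$ over $j\notin S$ is the transition operator of a lazy version of this chain, stopped on $S$. Its powers converge to the hitting distributions of $S$, and they have norm at most $C$. Therefore
\begin{equation}\label{e-harm}
\text{the harmonic extension from $S$ of a $1$-Lipschitz function is $C$-Lipschitz on $Y$.}
\end{equation}

We now show that \textbf{the walk visits each point too often}. Let $\partial Y$ be the boundary of the grid, $\ell:=n/(4C)$, and $Y':=\{\ell,\dots,n-\ell\}^2$. Let $g(o,x)$ be the expected number of visits to $x$, starting from $o$, before the chain hits $\partial Y$. For $x\in Y'$, let $u(y)$ be the probability, starting from $y$, of hitting $\partial Y$ before $x$. This is the harmonic extension of $\min\{1,|\cdot-x|/\ell\}$ from $\partial Y\cup\{x\}$. So $u(y)\le C|y-x|/\ell$ by \eqref{e-harm}. Using \eqref{e-walk}, we get
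\begin{equation}\label{e-green}
g(o,x)=\frac{1-u(o)}{\sum_yq_x(y)u(y)}\ge c_1n\qquad\text{whenever }|o-x|\le\frac{\ell}{2C}.
\end{equation}

Finally we \textbf{compute an energy in two ways}. Let $w$ be the harmonic extension from $\partial Y$ of the first coordinate, and set $e(x):=\sum_yq_x(y)(w(y)-w(x))^2$. Along the chain stopped on $\partial Y$, the function $w$ is a martingale with values in $[0,n]$. Hence $\sum_xg(o,x)e(x)\le n^2$ for every $o$. The set $Y'$ is covered by at most $c_2$ discs of radius $\ell/(2C)$ centered in $Y'$. So \eqref{e-green} gives
\[
\sum_{x\in Y'}e(x)\le c_3\,n .
\]
On the other hand, \eqref{e-harm} shows that $w\le n/4$ on the left side of $Y'$ and $w\ge3n/4$ on its right side. By the Cauchy--Schwarz inequality, the squared increments of $w$ along each row of $Y'$ add up to at least $n/4$. There are at least $n/2$ rows, so \eqref{e-walk} gives
\[
\sum_{x\in Y'}e(x)\ge c_0\,n^2/8 .
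\]
The two bounds contradict each other for large $n$.
\end{proof}

\begin{remark}
The obstruction is not caused by atoms. Suppose that the rule is defined and stable only on densities bounded by $1$. Given a finite set $X$ and measures on it of mass at most $1$, replace each $\delta_x$ with the Lebesgue measure on a cube of side $s$ centered at $x$. Apply the rule, collapse the cubes to their centers, and divide by $s^d$. By stability, any fixed number of such steps differs by $O(s)$ from the collapsed original evolution. An ultrafilter limit as $s\to0$ is then a stable rule on $X$, and only such rules were used in the proof.

Exchanging occupied and free space in a box, we obtain the same conclusion for hard congestion. For $d\ge2$, consider any correction that enforces $\rho\le1$ after an addition of mass, keeps the mass already present in place, and does nothing when the constraint is satisfied. Then the corresponding scheme with sources and sinks is not stable for $W_1^{a,b}$.
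\end{remark}

\end{document}
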